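\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin = 1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{On the number of clique factors in dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hajnal--Szemer\'edi theorem states that a graph on $n$ vertices with minimum degree at least $(1-1/r)n$ has a $K_r$-factor whenever $r$ divides $n$. Such a graph is known to have at least $(cn)^{(r-1)n/r}$ of them for some $c=c(r)>0$, and Cuckler and Kahn found the best constant for $r=2$.

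We find the best constant for every $r$: up to a factor $e^{o(n)}$, the balanced complete $r$-partite graph has the fewest $K_r$-factors. More generally, for every $k\geq r$, the balanced complete $k$-partite graph is extremal in this sense among the graphs with minimum degree at least $(1-1/k)n$. We also obtain sharp counts for factors of graphs built by gluing cliques along a tree.
\end{abstract}

\section{Introduction}
An \emph{$F$-factor} of a graph $G$ is a collection of vertex-disjoint copies of $F$ that covers $V(G)$. The Hajnal--Szemer\'edi theorem~\cite{HS70}, whose case $r=3$ is due to Corr\'adi and Hajnal~\cite{CH63}, states that an $n$-vertex graph $G$ with $r\mid n$ and $\delta(G)\geq(1-1/r)n$ has a $K_r$-factor. The degree condition cannot be weakened, but once it holds there are many factors, and one would like to know how many.

To measure this, let $p_F(G)$ be the probability that a uniform random $F$-factor of the complete graph on $V(G)$ is contained in $G$. For perfect matchings the answer is known. While proving a conjecture of S\'ark\"ozy, Selkow, and Szemer\'edi~\cite{SSS03} on the number of Hamilton cycles, Cuckler and Kahn~\cite{CK09} showed that
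\begin{align}\label{eq:CK}
 p_{K_2}(G)\geq (1-q)^{n/2}e^{-o(n)}
\end{align}
whenever $n$ is even, $q\leq 1/2$, and $\delta(G)\geq(1-q)n$. A random graph shows that this is sharp.

Less is known for larger cliques. Allen, B\"ottcher, Corsten, Davies, Jenssen, Morris, Roberts, and Skokan~\cite{ABC24} proved that minimum degree $2n/3$ forces $(cn/\sqrt{\log n})^{2n/3}$ triangle factors. Answering a question of theirs, Pham, Sah, Sawhney, and Simkin~\cite{PSSS} proved that the Hajnal--Szemer\'edi condition forces $(cn)^{(r-1)n/r}$ distinct $K_r$-factors for some $c=c(r)>0$. This determines the minimum up to a factor exponential in $n$ and leaves open the analogue of~\eqref{eq:CK}.

\begin{question}\label{q:main}
What is the best constant $c$? In particular, does the balanced complete $r$-partite graph minimise the number of $K_r$-factors, up to a factor $e^{o(n)}$, among the $n$-vertex graphs with minimum degree at least $(1-1/r)n$?
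\end{question}

To our knowledge, the answer was not known for any $r\geq3$. Sharp counts have been obtained for spanning trees~\cite{JS24} and for Hamilton cycles and perfect matchings in hypergraphs of large minimum degree~\cite{GGJKO21,KSW}. The hypergraph results do not apply here, since the hypergraph formed by the $r$-cliques of $G$ need not meet their degree conditions.

Our main theorem answers Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
Let $r\geq2$, let $0<q\leq 1/r$, and let $n$ be a sufficiently large multiple of $r$. Then every $n$-vertex graph $G$ with $\delta(G)\geq(1-q)n$ satisfies
\begin{align*}
 p_{K_r}(G)\geq\big((1-q)(1-2q)\cdots(1-(r-1)q)\big)^{n/r}\exp\big(-O_r(n^{3/4}\log^3n)\big).
\end{align*}
\end{theorem}

The bound is attained, up to the error term, by the balanced complete $k$-partite graph whenever $q=1/k$ for an integer $k\geq r$; see~\eqref{eq:turan} below. For $r\geq3$ it is exponentially smaller than the count in a random graph of density $1-q$. Since $K_n$ has $n!/\big((n/r)!\,r!^{n/r}\big)$ factors, the case $q=1/r$ reads as follows.

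\begin{corollary}
Let $r\mid n$. The minimum number of $K_r$-factors in an $n$-vertex graph with minimum degree at least $(1-1/r)n$ is
\[
 \big((n/r)!\big)^{r-1}e^{-o(n)}=\Big((1+o(1))\frac{n}{er}\Big)^{(r-1)n/r}.
\]
\end{corollary}

\medskip

Our second result concerns graphs assembled from cliques. A graph $F$ is \emph{chordal} if its vertices can be ordered as $v_1,\dots,v_f$ so that the earlier neighbours of each $v_i$ form a clique. If this clique has $d_i$ vertices, we write
\[
 P_F(q):=\prod_{i=1}^f(1-d_iq)=q^f\chi_F(1/q),
\]
where $\chi_F$ is the chromatic polynomial. A \emph{block graph} is a graph all of whose blocks are complete. Forests and cliques are block graphs, and every block graph is chordal.

\begin{theorem}\label{thm:chordal}
Let $F$ be a chordal graph with $f$ vertices and clique number $r\geq2$. Fix $q$ with $0<q<1/r$ if $F$ is a block graph, and with $0<q<1/(2r-2)$ otherwise. If $n$ is a sufficiently large multiple of $f$, then every $n$-vertex graph $G$ with $\delta(G)\geq(1-q)n$ satisfies
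\[
 p_F(G)\geq P_F(q)^{n/f}\exp\big(-O_F(n^{3/4}\log n)\big).
\]
\end{theorem}

To see the sharpness of both theorems, let $G$ be the balanced complete $k$-partite graph, where $k\mid n$. An embedding of $n/f$ disjoint copies of $F$ is determined by a proper $k$-colouring of them together with a bijection from each colour class to the corresponding part. Hence
\begin{align}\label{eq:turan}
 p_F(G)\leq\frac{\chi_F(k)^{n/f}\big((n/k)!\big)^k}{n!}=P_F(1/k)^{n/f}e^{O_k(\log n)}.
\end{align}

\medskip

We follow the approach of Lee~\cite{L21} to counting in locally dense graphs. There, random homomorphisms of small graphs are glued along a tree, and a clique is built by choosing an apex and passing to its neighbourhood, which inherits the hypothesis. As Lee points out, the difficulty in gluing is to find distributions of large entropy whose marginals agree. Kim~\cite{K26} has recently used entropy along clique trees to prove $P_F(q)$ as a lower bound for the homomorphism density of some chordal graphs, given only the edge density.

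Under a minimum degree condition, the greedy algorithm already finds $P_F(q)n^f$ homomorphisms. What we show is that a random homomorphism can have this much entropy while \emph{every vertex marginal is exactly uniform}. We choose the apex from a distribution that corrects the marginals, and recover the entropy lost in this choice by hiding which vertex was the apex. Uniform marginals allow cliques to be glued. They also allow copies to be removed one after another without harming the degree condition; random processes guided by fractional matchings are used in this way in~\cite{CK09,KSW}. To finish a factor when $q=1/r$ exactly, we prove a quantitative form of the Hajnal--Szemer\'edi theorem by adapting the arguments of~\cite{KK08,KKMS10}.

\section{Preliminaries}\label{sec:prelim}
All logarithms are natural and all random variables take finitely many values. We count a vertex as one of its own \emph{non-neighbours}. Thus, $\delta(G)\geq |G|-Q$ means that every vertex has at most $Q$ non-neighbours, a property inherited by induced subgraphs.

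We use the chain rule for the entropy $\HH$ and the following standard facts; see~\cite{AS08}.

\begin{lemma}\label{lem:entropy}
Let $X$ and $Y$ be random variables.
\begin{enumerate}
\item $\HH(X|Y)\leq\HH(X)$, and $\HH(X)\leq\log|S|$ if $X$ takes values in $S$.
\item If $\kappa(\,\cdot\,|y)$ is a probability distribution for each $y$, then $\HH(X|Y)\leq-\EE\log\kappa(X|Y)$.
\end{enumerate}
\end{lemma}

Recall that a \emph{tree decomposition} of $F$ is a tree whose nodes, called \emph{bags}, are subsets of $V(F)$, such that each edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Having fixed a root, we write $A^-$ for the intersection of the bag $A$ with its parent, where $A^-=\emptyset$ for the root. We need the following form of Lee's gluing theorem.

\begin{theorem}[\cite{L21}, Theorem 2.6]\label{thm:glue}
For each bag $A$ of a rooted tree decomposition of $F$, let $Z_A$ be a random homomorphism from $F[A]$ to $G$. Suppose that $Z_A$ and $Z_B$ have the same distribution on $A\cap B$ whenever $A$ and $B$ are adjacent. Then there is a random homomorphism $Z$ from $F$ to $G$ whose restriction to each bag $A$ is distributed as $Z_A$, and such that
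\[
 \HH(Z)=\sum_A\HH\big(Z_A\,\big|\,Z_A|_{A^-}\big)
 \quad\text{and}\quad
 \PP[Z=z]=\prod_A\PP\big[Z_A=z|_A\,\big|\,Z_A|_{A^-}=z|_{A^-}\big]
\]
for every $z$ in its support.
\end{theorem}

The second formula records the construction in~\cite{L21}: the bags are sampled from the root outwards, each conditionally independent of the earlier ones given its values on $A^-$.

\begin{definition}\label{def:bal}
Let $F$ be a chordal graph with $f$ vertices and clique number $r$, and let $0<\theta\leq1/r$. We say that $F$ is \emph{$\theta$-balanceable} if there is a constant $C$ with the following property. For every $0<q\leq\theta$ and every $N$-vertex graph $G$ with $\delta(G)\geq(1-q)N$, there is a random homomorphism $Z$ from $F$ to $G$ such that
\begin{enumerate}
\item the image of each vertex of $F$ is uniform on $V(G)$,
\item $\HH(Z)\geq\log\big(N^fP_F(q)\big)$, and
\item $\PP[Z=z]\leq CN^{-f}$ for every $z$.
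\end{enumerate}
\end{definition}

The next lemma turns such distributions into many tilings that are almost perfect. Its proof is a martingale computation, which we defer to the appendix.

\begin{lemma}\label{lem:greedy}
Let $F$ be $\theta$-balanceable with $f$ vertices, let $N$ be sufficiently large, and put $T=\lfloor(N-N^{3/4})/f\rfloor$. Let $G$ be an $N$-vertex graph with $\delta(G)\geq(1-q)N$, where $q+N^{-1/4}\leq\theta$. Then there are at least
\[
 N!\,P_F(q)^{N/f}\exp\big(-O(N^{3/4}\log N)\big)
\]
sequences of $T$ vertex-disjoint embeddings of $F$ in $G$ for which the uncovered vertices induce a graph $G'$ with $\delta(G')\geq(1-q-N^{-1/4})|G'|$. The implied constant does not depend on $q$ or $G$.
\end{lemma}

For Theorem~\ref{thm:chordal} only, we also use a theorem of Alon and Yuster.

\begin{theorem}[\cite{AY96}]\label{thm:AY}
For every graph $F$ and every $\varepsilon>0$, each sufficiently large graph $G$ whose order is divisible by $|F|$ and which satisfies $\delta(G)\geq(1-1/\chi(F)+\varepsilon)|G|$ has an $F$-factor.
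\end{theorem}

\section{Balancing random cliques}\label{sec:cliques}
The aim of this section is to show that $K_r$ is $1/r$-balanceable. We first choose the apex and the set in which the rest of the clique will lie, by the duality argument familiar from the fractional Hajnal--Szemer\'edi theorem.

\begin{lemma}\label{lem:apex}
Let $r\geq2$, $Q\geq1$, and $N\geq rQ$ be integers, and let $G$ be an $N$-vertex graph with $\delta(G)\geq N-Q$. Then there is a random pair $(x,U)$, where $U$ is a set of exactly $N-Q$ neighbours of the vertex $x$, such that
\begin{align}\label{eq:apex}
 \PP[x=v]+\frac{r-1}{N-Q}\,\PP[v\in U]=\frac rN\qquad\text{for every }v\in V(G).
\end{align}
\end{lemma}
\begin{proof}
Otherwise, the constant vector $r/N$ lies outside the convex hull of the vectors $\mathbf{1}_{\{x\}}+\frac{r-1}{N-Q}\mathbf{1}_U$. By the separation theorem, there is $g:V(G)\to\mathbb{R}$ such that
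\begin{align}\label{eq:sep}
 g(x)+(r-1)\overline{g}_U<r\overline{g}
\end{align}
for every admissible pair $(x,U)$, where $\overline{g}_U$ and $\overline{g}$ are the averages of $g$ over $U$ and $V(G)$. Let $x$ maximise $g$ and let $U$ consist of any $N-Q$ of its neighbours. Since $g(x)\geq\overline{g}_U$ and $Q/N\leq1/r$,
\[
 \overline{g}\leq\frac QN\,g(x)+\Big(1-\frac QN\Big)\overline{g}_U\leq\frac1r\,g(x)+\frac{r-1}{r}\,\overline{g}_U,
\]
which contradicts~\eqref{eq:sep}.
\end{proof}

The apex given by Lemma~\ref{lem:apex} may be far from uniform. The proof below shows that this costs no entropy. For $r=2$, it recovers the entropy inequality behind~\eqref{eq:CK}.

\begin{theorem}\label{thm:clique}
Let $r,Q\geq1$ and $N\geq rQ$ be integers, and let $G$ be an $N$-vertex graph with $\delta(G)\geq N-Q$. Then there is a random ordered $r$-clique $Z=(Z_1,\dots,Z_r)$ in $G$ such that each $Z_i$ is uniform on $V(G)$,
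\[
 \HH(Z)\geq\sum_{j=0}^{r-1}\log(N-jQ),\qquad\text{and}\qquad\max_z\PP[Z=z]\leq\frac{r!}{\prod_{j=0}^{r-1}(N-jQ)}.
\]
In particular, $K_r$ is $1/r$-balanceable.
\end{theorem}
\begin{proof}
We use induction on $r$, taking a uniform vertex if $r=1$. For $r\geq2$, sample $(x,U)$ as in Lemma~\ref{lem:apex} and put $\nu(v):=\PP[x=v]$. The graph $G[U]$ has $N-Q\geq(r-1)Q$ vertices, each with at most $Q$ non-neighbours. Given $(x,U)$, we may therefore sample an ordered $(r-1)$-clique $Y$ in $G[U]$ from the induction hypothesis. Let $J$ be an independent uniform element of $\{1,\dots,r\}$, and let $Z$ be obtained by inserting $x$ into $Y$ at position $J$.

Each coordinate of $Y$ is uniform on $U$ given $(x,U)$. So $\PP[Z_i=v]$ is $1/r$ times the left-hand side of~\eqref{eq:apex}, which shows that $Z_i$ is uniform.

The pair $(Z,J)$ carries the same information as $(x,Y,J)$. Thus,
\begin{align}\label{eq:chain}
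 \HH(Z)=\log r+\HH(x,Y)-\HH(J|Z)\geq\log r+\HH(x)+\HH(Y|x,U)-\HH(J|Z).
\end{align}
To bound the last term, we guess the position of the apex in proportion to $\nu$. That is, we apply Lemma~\ref{lem:entropy} with $\kappa(i|z)=\nu(z_i)/\sum_{\ell}\nu(z_\ell)$, whose denominator is positive on the support of $Z$. As $Z_J=x$, concavity of the logarithm and the uniformity of each $Z_\ell$ give
\begin{align}\label{eq:guess}
 \HH(J|Z)\leq\HH(x)+\EE\log\sum_{\ell=1}^r\nu(Z_\ell)\leq\HH(x)+\log\frac rN.
\end{align}
The term $\HH(x)$ cancels when \eqref{eq:guess} is substituted into~\eqref{eq:chain}, and we obtain
\[
 \HH(Z)\geq\log N+\HH(Y|x,U)\geq\log N+\sum_{j=1}^{r-1}\log(N-jQ).
\]
Moreover, \eqref{eq:apex} implies $\nu\leq r/N$, so
\[
 \PP[Z=z]\leq\frac1r\sum_{i=1}^r\nu(z_i)\,\frac{(r-1)!}{\prod_{j=1}^{r-1}(N-jQ)}\leq\frac{r!}{\prod_{j=0}^{r-1}(N-jQ)}.
\]
For the last assertion, take $Q=\lfloor qN\rfloor$ and note that $N-jQ\geq(1-jq)N\geq N/r$ for $j<r$.
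\end{proof}

\section{Counting clique factors}\label{sec:count}
Theorem~\ref{thm:clique} and Lemma~\ref{lem:greedy} produce the right number of almost perfect tilings. When $q=1/r$, however, the uncovered vertices may just fail the Hajnal--Szemer\'edi condition. The following theorem allows us to complete a tiling regardless.

\begin{theorem}\label{thm:complete}
Let $r\geq2$ divide $n$ and let $G$ be an $n$-vertex graph with $\delta(G)\geq(1-1/r)n$. Let $M$ be a family of disjoint $r$-cliques that leaves $m$ vertices uncovered. Then $G$ has a $K_r$-factor containing all but $O_r(m\log^2n)$ members of $M$.
\end{theorem}

We work in the complement. A \emph{$k$-configuration} is a graph $\Gamma$ on $rk$ vertices together with a partition of $V(\Gamma)$ into an independent set $S_0$ of size $r-1$ (the \emph{hole}), $k-1$ independent sets of size $r$ (the \emph{classes}), and a single vertex $u$, such that
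\begin{enumerate}
\item[(a)] every vertex outside $S_0$ has degree at most $k-1$, and
\item[(b)] some vertex outside $S_0$ has no neighbour in $S_0$.
\end{enumerate}
If all degrees are at most $k-1$, then (b) is automatic, because $S_0$ has at most $(r-1)(k-1)$ neighbours while $r(k-1)+1$ vertices lie outside it.

The recolouring moves and the count of solo neighbours in the next proof come from Kierstead and Kostochka~\cite{KK08} and Kierstead, Kostochka, Mydlarz, and Szemer\'edi~\cite{KKMS10}. We arrange them so that only short chains of moves occur.

\begin{lemma}\label{lem:config}
The vertex set of a $k$-configuration can be partitioned into $k$ independent $r$-sets so that all but $O_r(\log^2(2k))$ of the original classes are retained.
\end{lemma}
\begin{proof}
We describe a round that alters $O_r(\log(2k))$ classes. The round either finishes the partition, or sets aside some independent $r$-sets and leaves a $k'$-configuration on the remaining vertices with
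\begin{align}\label{eq:shrink}
 k'-1\leq(1-1/r)(k-1).
\end{align}
If $k=1$, then $S_0\cup\{u\}$ is independent by (b). So there are $O_r(\log(2k))$ rounds, and the lemma follows.

\medskip

We build a rooted tree by breadth-first search. The queue starts with the root $S_0$, and $S(S_0):=S_0$. When a set $Y$ in the queue is processed, we append as a child of $Y$ every class $X$, not yet in the queue, that contains a vertex with no neighbour in $S(Y)$. We fix one such vertex $x(X)$ and put $S(X):=X\setminus\{x(X)\}$. Processed sets stay in the queue.

Suppose that a vertex $v$ has no neighbour in $S(Y)$ and lies in none of the sets on the path from $Y$ to the root. We can then \emph{insert $v$ at $Y$}: add $v$ to $S(Y)$ and, for each non-root $X$ on this path, add $x(X)$ to $S(X')$, where $X'$ is the parent of $X$. This partitions $v$ and the sets on the path into independent $r$-sets.

If $u$ can be inserted somewhere, then the partition is finished. Suppose for now that it cannot, so that the root has a child by (b). Let $a\geq2$ be the number of sets in the queue, let $b:=k-a$, and let $B$ consist of $u$ and the $b$ classes outside the queue. Then $|B|=rb+1$ and
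\begin{align}\label{eq:blocked}
 \text{every }y\in B\text{ has a neighbour in }S(Y)\text{ for every $Y$ in the queue.}
\end{align}
Writing $d_B(y)$ for the number of neighbours of $y$ in $B$, we get $d_B(y)\leq k-1-a=b-1$ for $y\in B$. In particular, $b\geq1$.

We next bound the depth of the tree, by an argument that does not depend on whether $u$ can be inserted. Let $n_i$ be $k$ minus the number of sets of depth at most $i$, so $n_{-1}=k$. Let $X$ have depth $i\geq1$. Each vertex of $X$ has a neighbour in every set of depth at most $i-2$, and hence at most $n_{i-2}-1$ neighbours outside these sets. On the other hand, there are $n_{i+1}$ classes that are not at depth at most $i+1$, and all of their vertices have a neighbour in $S(X)$. Therefore,
\begin{align}\label{eq:depth}
 rn_{i+1}\leq(r-1)(n_{i-2}-1).
\end{align}
It follows that the tree has depth $O_r(\log(2k))$, which bounds the number of classes altered by an insertion. The case $i=1$ of~\eqref{eq:depth} gives $b\leq n_2\leq(1-1/r)(k-1)$. Thus, \eqref{eq:shrink} holds whenever $k'\leq b+1$.

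Let $X^*$ be the last set in the queue and let $Y^*$ be its parent. Denote by $\LL$ the family of sets that come after $Y^*$ in the queue, and put $t:=|\LL|$. Every member of $\LL$ is a leaf, since a child of it would come after $X^*$. For $X\in\LL$, call $w\in X$ \emph{free} if it has no neighbour in $S(Y)$ for some $Y\neq X$ in the queue. The vertex $x(X)$ is free, and a vertex of $X$ that is not free has at most $k-1-(a-1)=b$ neighbours in $B\cup X$. Call $w\in X$ a \emph{solo neighbour} of $y\in B$ if it is the only neighbour of $y$ in $X$. By~\eqref{eq:blocked}, solo neighbours in $X$ lie in $S(X)$.

\medskip

Suppose first that some $y\in B$ has a free solo neighbour $w\in X\in\LL$. As $X$ is a leaf, we can insert $w$ at some $Y\neq X$ without touching the rest of $X$, and then put $y$ in the place of $w$. If $y=u$, the partition is finished. Otherwise, $\Gamma[B\setminus\{y\}]$ has maximum degree at most $b-1$. It is a $b$-configuration whose hole is the former class of $y$ with $y$ removed, and the round ends.

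\medskip

Suppose from now on that no solo neighbour is free. We claim that
\begin{align}\label{eq:leaves}
 t\geq b+1.
\end{align}
Let $X^*$ have $j\geq1$ free vertices. Its other vertices send at most $(r-j)b$ edges to $B$. Hence all but at most $(r-j)b$ vertices of $B$ have two or more neighbours in $X^*$, and the free vertices send at least
\[
 2(rb+1)-2(r-j)b=2jb+2
\]
edges to $B$. One of them therefore has at least $2b+1$ neighbours in $B$, and at most $a-b-2$ outside $B$. This vertex has a neighbour in each of the $a-t-1$ sets that precede $Y^*$, since $X^*$ was not appended earlier. So $a-t-1\leq a-b-2$, which is~\eqref{eq:leaves}.

Since $d_B(u)\leq b-1$, there is a class $U\subseteq B$ in which $u$ has no neighbour. Put $\BB_0:=\{U\}$. Given $\BB_i$, let $B_i$ consist of $u$ and the vertices of the classes in $\BB_i$. Let $\BB_{i+1}$ be obtained from $\BB_i$ by adding every class contained in $B$ in which some vertex of $B_i$ has no neighbour. Observe that, for every $y\in B_i$,
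\begin{align}\label{eq:spare}
 B\setminus\{y\}\text{ can be split into $b$ independent $r$-sets by altering at most $i+1$ classes.}
\end{align}
Indeed, there is a chain of distinct sets $U\cup\{u\}=Y_0,Y_1,\dots,Y_h$ with $h\leq i$ and $y\in Y_h$, in which each $Y_j$ with $j<h$ has a vertex with no neighbour in $Y_{j+1}$. We move these vertices one step along the chain and delete $y$.

The families $\BB_{i+1}\setminus\BB_i$ are disjoint and have at most $b-1$ members in total. So we may fix $i<r$ with $\ell:=|\BB_{i+1}\setminus\BB_i|<b/r$. Put $b':=|\BB_i|$, and let $I$ be a maximal independent subset of $B_i$ that contains $U\cup\{u\}$. Then $|I|\geq r+1$, and every vertex of $B_i\setminus I$ has a neighbour in $I$. Each vertex of $I$ also has a neighbour in each of the $b-b'-\ell$ classes in $B$ outside $\BB_{i+1}$. Hence
\begin{align}\label{eq:Ideg}
 \sum_{y\in I}\big(1+d_B(y)\big)\geq(rb'+1)+r(b-b'-\ell)>(r-1)b.
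\end{align}
Let $\sigma(y)$ be the number of solo neighbours of $y\in B$. By (a) and~\eqref{eq:blocked},
\[
 a+b-1\geq(a-t)+\big(2t-\sigma(y)\big)+d_B(y),
\]
that is, $\sigma(y)\geq t-b+1+d_B(y)$. Summing over $I$ and using \eqref{eq:leaves} and~\eqref{eq:Ideg}, we obtain
\[
 \sum_{y\in I}\sigma(y)>(r-1)(t-b)+(r-1)b=\sum_{X\in\LL}|S(X)|.
\]
Consequently, two distinct vertices $y_1,y_2\in I$ share a solo neighbour $w\in S(X)$ for some $X\in\LL$.

Now insert $x(X)$ at the parent of $X$, and split $B\setminus\{y_1\}$ into $b$ classes by~\eqref{eq:spare}. On $B\cup S(X)$, take these classes, the hole $S_0':=(S(X)\setminus\{w\})\cup\{y_1\}$, and the single vertex $w$. The set $S_0'$ is independent, as $w$ is the only neighbour of $y_1$ in $X$. Every vertex outside $S_0'$ either lies in $B$ or is the non-free vertex $w$. In both cases it has a neighbour in each of the $a-1$ sets $S(Y)$ with $Y\neq X$, and so has degree at most $b$ in $\Gamma[B\cup S(X)]$. Finally, $y_2$ has no neighbour in $S_0'$. We have thus obtained a $(b+1)$-configuration, and the round ends.
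\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Put $k=n/r$. The complement of $G$ has maximum degree at most $k-1$. Split the uncovered vertices into $r$-sets arbitrarily, and delete the at most $rm$ edges of the complement that lie inside these sets. Together with $M$, this gives a partition into independent $r$-sets. Restore the deleted edges one at a time. If a restored edge lies inside a part, let $u$ be one of its ends and let $S_0$ be the rest of that part. This is a $k$-configuration, so Lemma~\ref{lem:config} repairs the partition by altering $O_r(\log^2n)$ parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $P=P_{K_r}$. Form $G^+$ by adding $D=\lceil2rn^{3/4}\rceil$ new vertices, each adjacent to all other vertices, and put $N=n+D\leq2n$. Then $\delta(G^+)\geq(1-q_0)N$, where $q_0=qn/N\leq q$. Since $D\geq rN^{3/4}$,
\[
 q_0+N^{-1/4}\leq\frac1r-\frac{D}{rN}+N^{-1/4}\leq\frac1r.
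\]
Note that $P(q_0)\geq P(q)\geq r^{-r}$. By Theorem~\ref{thm:clique} and Lemma~\ref{lem:greedy}, $G^+$ has at least
\begin{align}\label{eq:sequences}
 n!\,P(q)^{n/r}\exp\big(-O_r(n^{3/4}\log n)\big)
\end{align}
sequences of $T=\lfloor(N-N^{3/4})/r\rfloor$ disjoint ordered $r$-cliques.

Given such a sequence, discard the at most $D$ cliques that contain a new vertex. The others cover all but $O_r(n^{3/4})$ vertices of $G$. By Theorem~\ref{thm:complete}, we may assign to the sequence a $K_r$-factor of $G$ that contains all but at most $s=O_r(n^{3/4}\log^2n)$ of its $T$ cliques.

To recover a sequence from its factor, it is enough to specify the exceptional positions, their entries, and a list of distinct ordered cliques of the factor for the other positions. So each factor is assigned to at most $N^s\cdot N^{rs}\cdot(n/r)!\,r!^{n/r}$ sequences. We divide~\eqref{eq:sequences} by this number and then by $n!/\big((n/r)!\,r!^{n/r}\big)$, the number of $K_r$-factors of $K_n$, to obtain the stated bound.
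\end{proof}

\section{Counting chordal factors}\label{sec:chordal}
Theorem~\ref{thm:clique} provides cliques that agree on single vertices. To glue along larger cliques, we extend a given random clique by a uniform vertex. The lemma that does so is a weighted bipartite form of the entropy inequality of Cuckler and Kahn, and we prove it by the method of Section~\ref{sec:cliques}.

\begin{lemma}\label{lem:extend}
Let $S$ be a random variable with support $\Omega$, let $V$ be an $N$-element set, and let $R\subseteq\Omega\times V$ and $\alpha\geq1/2$. Suppose that each $s\in\Omega$ is related by $R$ to at least $\alpha N$ elements of $V$, and that $\PP[(S,v)\in R]\geq\alpha$ for each $v\in V$. Then $S$ can be coupled with a uniform $W\in V$ so that $(S,W)\in R$ always,
\[
 \HH(W|S)\geq\log(\alpha N),\qquad\text{and}\qquad\PP[W=v\,|\,S=s]\leq4/N\text{ for all }s,v.
\]
\end{lemma}
\begin{proof}
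Let $m$ be the distribution of $S$. For $s\in\Omega$, let $\mu_s$ be uniform on the pairs in $R$ with first coordinate $s$. For $v\in V$, let $\mu_v$ be the distribution of $(S,v)$ conditioned on lying in $R$. We claim that some convex combination
\[
 \mu=\sum_{s\in\Omega}\lambda_s\mu_s+\sum_{v\in V}\lambda_v\mu_v
\]
has first marginal $m$ and uniform second marginal.

If not, the separation theorem gives $g:\Omega\to\mathbb{R}$ and $h:V\to\mathbb{R}$, with mean zero under $m$ and the uniform distribution respectively, such that $g+h$ has negative mean under every $\mu_s$ and every $\mu_v$. Let $g^*,h^*\geq0$ be their maxima. Suppose that $g^*\geq h^*$ and choose $s$ with $g(s)=g^*$. The elements related to $s$ form a proportion $\rho\geq1/2$ of $V$, so the average $\beta$ of $h$ over them satisfies $0\leq\rho\beta+(1-\rho)h^*$. Hence $\beta\geq-h^*\geq-g^*$, and $g+h$ has non-negative mean under $\mu_s$, a contradiction. If $h^*\geq g^*$, the same argument applies to $\mu_v$ for a maximiser $v$ of $h$.

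Let $(S,W)$ have distribution $\mu$. Then
\[
 \PP[W=v\,|\,S=s]\leq\frac{\varphi(s,v)}{\alpha N},\qquad\text{where }\varphi(s,v):=\frac{\lambda_s}{m(s)}+N\lambda_v.
\]
The marginals force $\lambda_s\leq m(s)$ and $\lambda_v\leq1/N$, so $\varphi\leq2$, which gives the pointwise bound. They also give $\EE\varphi(S,W)=\sum_s\lambda_s+\sum_v\lambda_v=1$. By concavity of the logarithm, $\HH(W|S)\geq\log(\alpha N)-\EE\log\varphi(S,W)\geq\log(\alpha N)$.
\end{proof}

\begin{theorem}\label{thm:balanced}
Every chordal graph $F$ with clique number $r\geq2$ is $1/(2r-2)$-balanceable. If $F$ is a block graph, then it is $1/r$-balanceable.
\end{theorem}
\begin{proof}
Let $G$ be an $N$-vertex graph with $\delta(G)\geq(1-q)N$.

Suppose first that $F$ is a block graph and $q\leq1/r$. Its blocks, including any isolated vertices, are the bags of a tree decomposition with $|A^-|\leq1$ for every $A$. Let $Z_A$ be the random clique given by Theorem~\ref{thm:clique} with $Q=\lfloor qN\rfloor$. All vertex marginals are uniform, so Theorem~\ref{thm:glue} applies. The bag $A$ contributes at least
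\[
 \sum_{j=|A^-|}^{|A|-1}\log\big((1-jq)N\big)
\]
to the entropy, and a factor $O_r(N^{|A^-|-|A|})$ to each probability. If we list $V(F)$ bag by bag from the root outwards, then the vertices of $A\setminus A^-$ have $|A^-|,\dots,|A|-1$ earlier neighbours. This verifies all three conditions of Definition~\ref{def:bal}.

Now let $F$ be any chordal graph and let $q\leq1/(2r-2)$. Order its vertices as in the introduction, and let $A_i$ consist of $v_i$ and its $d_i\leq r-1$ earlier neighbours. For $i>1$, take the parent of $A_i$ to be $A_j$, where $v_j$ is the last earlier neighbour of $v_i$, or $A_1$ if $d_i=0$. Since the earlier neighbours of $v_i$ form a clique, this is a tree decomposition with $A_i^-=A_i\setminus\{v_i\}$.

We define $Z_{A_i}$, with uniform vertex marginals, by induction on $i$. Let $S$ be the restriction to $A_i^-$ of the random map of the parent, which is the empty map if $d_i=0$. Relate $s$ to $v\in V(G)$ if $v$ is adjacent to every vertex in the image of $s$, and put $\alpha=1-d_iq\geq1/2$. Each $s$ is related to at least $\alpha N$ vertices. As each coordinate of $S$ is uniform, it is a non-neighbour of a given $v$ with probability at most $q$, so $v$ is related to $S$ with probability at least $\alpha$. Let $Z_{A_i}=(S,W)$ be the coupling from Lemma~\ref{lem:extend}. Theorem~\ref{thm:glue} then gives $Z$ with uniform vertex marginals,
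\[
 \HH(Z)\geq\sum_{i=1}^f\log\big((1-d_iq)N\big),\qquad\text{and}\qquad\max_z\PP[Z=z]\leq(4/N)^f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
By Theorem~\ref{thm:balanced}, $F$ is $\theta$-balanceable for some $\theta$ with $q<\theta\leq1/r$. Apply Lemma~\ref{lem:greedy} with $N=n$. For each of the resulting sequences, the uncovered graph $G'$ has at least $n^{3/4}$ vertices, its order is divisible by $f$, and $\delta(G')\geq(1-q-n^{-1/4})|G'|$. Since $\chi(F)=r$ and $q<1/r$ is fixed, Theorem~\ref{thm:AY} extends the sequence to a sequence of $n/f$ disjoint embeddings. Distinct sequences have distinct extensions, and the total number of sequences of $n/f$ disjoint embeddings is $n!\,p_F(G)$.
\end{proof}

\section{Concluding remarks}
\textbf{Intermediate degrees.}
Theorem~\ref{thm:main} is sharp for all $q$ when $r=2$, and for all $r$ when $1/q$ is an integer. In the remaining cases we have no matching construction.

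\begin{question}
Let $r\geq3$ and $0<q<1/r$, where $1/q$ is not an integer. What is the exponential rate of the minimum of $p_{K_r}(G)$ over the $n$-vertex graphs with $\delta(G)\geq(1-q)n$?
\end{question}

\medskip

\noindent
\textbf{Gluing along larger cliques.}
The restriction $q<1/(2r-2)$ in Theorem~\ref{thm:chordal} comes only from the hypothesis $\alpha\geq1/2$ in Lemma~\ref{lem:extend}. Theorem~\ref{thm:clique} controls the total entropy of a clique throughout the range $q\leq1/r$, but it does not control the entropy of one vertex given the others, which is what gluing along $(r-1)$-cliques requires. A positive answer to the following question would remove the restriction. Applied to powers of paths, it would also be a first step towards a sharp count of powers of Hamilton cycles under the P\'osa--Seymour degree condition.

\begin{question}
Is every chordal graph with clique number $r$ a $1/r$-balanceable graph?
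\end{question}

\begin{thebibliography}{99}
\bibitem{ABC24} P.~Allen, J.~B\"ottcher, J.~Corsten, E.~Davies, M.~Jenssen, P.~Morris, B.~Roberts, and J.~Skokan. A robust Corr\'adi--Hajnal theorem. \emph{Random Structures Algorithms}, 65, 2024.
\bibitem{AS08} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, third edition, 2008.
\bibitem{AY96} N.~Alon and R.~Yuster. $H$-factors in dense graphs. \emph{J. Combin. Theory Ser. B}, 66:269--282, 1996.
\bibitem{CH63} K.~Corr\'adi and A.~Hajnal. On the maximal number of independent circuits in a graph. \emph{Acta Math. Acad. Sci. Hungar.}, 14:423--439, 1963.
\bibitem{CK09} B.~Cuckler and J.~Kahn. Hamiltonian cycles in Dirac graphs. \emph{Combinatorica}, 29:299--326, 2009.
\bibitem{GGJKO21} S.~Glock, S.~Gould, F.~Joos, D.~K\"uhn, and D.~Osthus. Counting Hamilton cycles in Dirac hypergraphs. \emph{Combin. Probab. Comput.}, 30, 2021.
\bibitem{HS70} A.~Hajnal and E.~Szemer\'edi. Proof of a conjecture of P.~Erd\H{o}s. In \emph{Combinatorial Theory and its Applications II}, pages 601--623. North-Holland, 1970.
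\bibitem{JS24} F.~Joos and J.~Schrodt. Counting oriented trees in digraphs with large minimum semidegree. \emph{J. Combin. Theory Ser. B}, 168, 2024.
\bibitem{KK08} H.~A. Kierstead and A.~V. Kostochka. A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring. \emph{Combin. Probab. Comput.}, 17:265--270, 2008.
\bibitem{KKMS10} H.~A. Kierstead, A.~V. Kostochka, M.~Mydlarz, and E.~Szemer\'edi. A fast algorithm for equitable coloring. \emph{Combinatorica}, 30:217--224, 2010.
\bibitem{K26} T.~Kim. Goodman-type lower bounds for graph homomorphism densities. arXiv:2611.17885, 2026.
\bibitem{KSW} M.~Kwan, R.~Safavi, and Y.~Wang. Counting perfect matchings in Dirac hypergraphs. Preprint, 2024.
\bibitem{L21} J.~Lee. On some graph densities in locally dense graphs. \emph{Random Structures Algorithms}, 58:322--344, 2021.
\bibitem{PSSS} H.~T. Pham, A.~Sah, M.~Sawhney, and M.~Simkin. A toolkit for robust thresholds. Preprint, 2022.
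\bibitem{SSS03} G.~N. S\'ark\"ozy, S.~M. Selkow, and E.~Szemer\'edi. On the number of Hamiltonian cycles in Dirac graphs. \emph{Discrete Math.}, 265:237--250, 2003.
\end{thebibliography}

\appendix
\section{Proof of the tiling lemma}
\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Implied constants depend only on $F$ and the constant $C$ in Definition~\ref{def:bal}. Put $\varepsilon=N^{-1/4}$ and $N_t=N-ft$, so that $N^{3/4}\leq N_T<N^{3/4}+f$. We define random sets $V(G)=V_0\supseteq V_1\supseteq\cdots$ with $|V_t|=N_t$. For $v\in V(G)$, let $X_t(v)$ be the proportion of vertices of $V_t$ that are non-neighbours of $v$. Call $V_t$ \emph{good} if $X_t(v)\leq q+\varepsilon$ for all $v$.

If $V_t$ is not good, the process halts. If $V_t$ is good and $t<T$, let $Z$ be the random homomorphism to $G[V_t]$ given by Definition~\ref{def:bal} with $q+\varepsilon$ in place of $q$. At most $f^2N_t^{f-1}$ maps are not injective, so $Z$ fails to be injective with probability $\eta=O(1/N_t)$. Let $\phi_t$ be distributed as $Z$ conditioned on being injective, and obtain $V_{t+1}$ by deleting its image from $V_t$.

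Conditioning changes each vertex marginal by $O(1/N_t)$ in total variation. Moreover,
\[
 \HH(Z)\leq\eta\log\frac1\eta+(1-\eta)\log\frac1{1-\eta}+\eta f\log N_t+\HH(\phi_t).
\]
Hence, given any history for which $V_t$ is good, the entropy of $\phi_t$ is at least
\[
 h_t:=f\log N_t+\log P_F(q+\varepsilon)-O\Big(\frac{\log N_t}{N_t}\Big).
\]
Every factor of $P_F(q+\varepsilon)$ lies in $[1/f,1]$. So $0\leq h_t\leq f\log N$ and $\log P_F(q+\varepsilon)\geq\log P_F(q)-O(\varepsilon)$.

Fix $v$, and let $\xi\in[0,f]$ be the number of non-neighbours of $v$ in the image of $\phi_t$. Then
\[
 X_{t+1}(v)-X_t(v)=\frac{fX_t(v)-\xi}{N_{t+1}}.
\]
Given the history, $\xi$ has mean $fX_t(v)+O(1/N_t)$. The increment is therefore $O(1/N_t)$ in absolute value, and its conditional mean is $O(1/N_t^2)$. Keep $X_t(v)$ constant once the process has halted. We have $X_0(v)\leq q$ and $\sum_{t<T}N_t^{-2}=O(N^{-3/4})=o(\varepsilon)$. By Azuma's inequality and a union bound over $v$ and $t$, all of $V_0,\dots,V_T$ are good except with probability
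\[
 \zeta\leq N^2\exp\big(-\Omega(\varepsilon^2N^{3/4})\big)=\exp\big(-\Omega(N^{1/4})\big).
\]

Let $\Phi=(\phi_0,\dots,\phi_{T-1})$, where a fixed symbol is recorded at each step after halting. Let $\mathcal{S}$ be the set of outcomes for which $V_0,\dots,V_T$ are all good. Every member of $\mathcal{S}$ is a sequence of the required kind. The chain rule and Lemma~\ref{lem:entropy} give
\[
 (1-\zeta)\sum_{t<T}h_t\leq\HH(\Phi)\leq\log2+\log|\mathcal{S}|+\zeta T\log(N^f+1),
\]
so $\log|\mathcal{S}|\geq\sum_{t<T}h_t-O(1)$. Finally, $\prod_{t<T}N_t^f\geq N!/N_T!$ and $T\leq N/f$. Therefore,
\[
 \log|\mathcal{S}|\geq\log N!+\frac Nf\log P_F(q)-O(N^{3/4}\log N).\qedhere
\]
\end{proof}

\end{document}
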